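\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\isomzero}{Isom_0}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\psl}{\widetilde{\mathrm{PSL}}_2(\R)}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
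\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The Gauss map for arbitrary constant mean curvature]{The Gauss map of surfaces of arbitrary constant mean curvature in $\E^3(\kappa,\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniel, Fern\'andez and Mira found a harmonic Gauss map and a Weierstrass-type representation for nowhere vertical surfaces of critical constant mean curvature in $\E^3(\kappa,\tau)$, $\kappa\leqslant0$. We construct a harmonic Gauss map for the other values of the mean curvature $H$ and for both signs of $\kappa$. Its target is the complexified $2$-sphere, and it reduces to $\Sp^2$ or $\h^2$ when $(\kappa-4\tau^2)(\kappa+4H^2)\geqslant0$. In that range we represent all surfaces, vertical points included, by the solutions of a linear system. As applications, we classify the complete graphs of subcritical mean curvature, for $(H,\tau)\neq(0,0)$, by locally injective holomorphic functions, and we prove that complete subcritical graphs of finite total curvature are ideal Scherk graphs, as expected by Manzano.
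\end{abstract}

\maketitle

\section{Introduction}

Much of the global theory of constant mean curvature (CMC) surfaces in $\R^3$ rests on two facts: the unit normal is a harmonic map into $\Sp^2$, and the surface can be rebuilt from it. It is natural to look for the same structure in the homogeneous manifolds $\E^3(\kappa,\tau)$, which fiber over the surface $\M^2(\kappa)$ of constant curvature $\kappa$ with bundle curvature $\tau$. This family contains $\Sp^2\times\R$, $\h^2\times\R$, the Heisenberg group $\nil$, the group $\psl$ and the Berger spheres.

Such a structure is known when the mean curvature $H$ is \emph{critical}, i.e., when $\kappa+4H^2=0$. A Gauss map that is harmonic into $\h^2$ for nowhere vertical surfaces, together with a representation formula, was obtained by I. Fern\'andez and P. Mira \cite{fmajm} in $\h^2\times\R$, by B. Daniel \cite{danielimrn} in $\nil$, and by the three of them \cite{dfm} in $\psl$. Later approaches use loop groups \cite{dik} or a duality with Lorentzian spaces \cite{mandual}. These Gauss maps led to the classification of complete graphs of critical CMC by holomorphic data \cite{fmtams,dh}.

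Less is known for the other values of $H$, apart from minimal surfaces in $\M^2(\kappa)\times\R$, whose projection to $\M^2(\kappa)$ is harmonic. The left-invariant Gauss map gives a representation formula in every metric Lie group \cite{mp}, but in general its equation is not a harmonic map equation, and $\Sp^2\times\R$ is not a Lie group. In the product spaces, M. L. Leite and J. Ripoll \cite{lr} (see also \cite{rr}) studied a harmonic ``twisted normal map'', whose target has dimension three.

This paper has the following goals:
\begin{itemize}
\item to define a Gauss map, depending on $H$ and commuting with ambient isometries, that is harmonic for CMC $H$ surfaces and whose Hopf differential is the Abresch-Rosenberg differential (Theorem \ref{thm:harmonic} and Proposition \ref{prop:hopf}); we treat all $(\kappa,\tau,H)$ except three cases that were already understood, namely $\R^3$, minimal surfaces in $\nil$ and minimal surfaces in products,
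\item to obtain, when $(\kappa-4\tau^2)(\kappa+4H^2)\geqslant0$, a representation of all CMC $H$ surfaces, with or without vertical points, in terms of harmonic maps into $\M^2(\kappa)$ (Theorem \ref{thm:rep}); for $\kappa<0$ the main theorem of \cite{dfm} is the case of nowhere vertical surfaces with $\kappa+4H^2=0$,
\item to classify the complete graphs of \emph{subcritical} CMC ($\kappa+4H^2<0$) with $(H,\tau)\neq(0,0)$ by holomorphic data (Theorem \ref{thm:class}), and to prove that the only complete subcritical graphs with finite total curvature or quadratic area growth are the ideal Scherk graphs (Theorem \ref{thm:scherk}), which confirms an expectation of J. M. Manzano \cite[Section 1]{man26}.
\end{itemize}

The range in the second item consists of all $H$ in $\Sp^2\times\R$ and in the Berger spheres with $\kappa\geqslant4\tau^2$, and of all critical and subcritical $H$ in $\h^2\times\R$ and $\psl$. Outside this range the Gauss map takes values in the complexified sphere, and Proposition \ref{prop:unique} shows that no Gauss map of the same kind is harmonic into $\M^2(\kappa)$. In that case we do not determine which harmonic maps occur as Gauss maps.

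Several tools come from other works. Spinors for surfaces in homogeneous manifolds were used in \cite{bt}. Our linear system is the classical family of flat connections of a harmonic map \cite{hitchin}, whose parallel sections also give Darboux transforms of CMC surfaces in $\R^3$ \cite{bdlq}. The point here is that each parallel section is itself a CMC surface in some $\E^3(\kappa,\tau)$, with $(\kappa,\tau,H)$ encoded in the spectral parameter. The classification of graphs uses the relation between harmonic maps and surfaces of constant curvature in $\h^3$ \cite{lab92,bms}, and the solution of the asymptotic Plateau problem for these surfaces by F. Labourie and G. Smith \cite{lab00,smith1,smith2}.

Section \ref{sec:ekt} fixes the notation, and Section \ref{sec:gauss} contains the definition of the Gauss map. The identities on which the proofs rely are established in Section \ref{sec:prelim}. Harmonicity and the representation formula are proved in Section \ref{sec:cmc}. Section \ref{sec:graphs} deals with complete graphs.

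\section{The manifolds $\E^3(\kappa,\tau)$}\label{sec:ekt}

We write $\E=\E^3(\kappa,\tau)$ and $\eps=\kappa/4$; see \cite{danielcmh,dfm} for background. The base of the fibration $\pi:\E\to\M$ is
$$\M=\{\zeta=x_1+ix_2\in\C;\ 1+\eps|\zeta|^2>0\},$$
with the point $\infty$ added if $\kappa>0$. We set
$$\Lambda=\frac1{1+\eps|\zeta|^2},\quad \theta=\Lambda\,\rmd\zeta,\quad
\omega=\Lambda(x_2\rmd x_1-x_1\rmd x_2),\quad \theta_3=\rmd x_3+\tau\omega,\quad \sigma=i\eps\omega,$$
so that $\rmd\omega=-i\theta\wedge\bar\theta$. The metric of $\M$ is $|\theta|^2$, that of $\E$ is $|\theta|^2+\theta_3^2$, and $\xi=\partial/\partial x_3$ is the unit vertical field. When $\kappa>0$ these coordinates miss one fiber, and $x_3$ is taken modulo $8\pi\tau/\kappa$. The Levi-Civita connection is given by
\begin{equation}\label{connection}
\begin{aligned}
\theta(\hat\nabla_VW)&=V(\theta(W))+2\sigma(V)\theta(W)-i\tau\big(\theta_3(V)\theta(W)+\theta(V)\theta_3(W)\big),\\
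\theta_3(\hat\nabla_VW)&=V(\theta_3(W))+\tfrac{i\tau}2(\theta\wedge\bar\theta)(V,W).
\end{aligned}
\end{equation}

Vectors $v=(v_1,v_2)\in\C^2$ are regarded as columns, $[v]=v_1/v_2\in\bar\C$, and a dot denotes the M\"obius action. The group
$$\Gamma=\left\{\begin{pmatrix}m&n\\-\eps\bar n&\bar m\end{pmatrix};\ |m|^2+\eps|n|^2=1\right\}$$
acts on $\M$ as its group of direct isometries. Let $\isomzero(\E)$ be the identity component of the group of isometries preserving $\xi$. It projects onto $\Gamma/\{\pm \mathrm I\}$, and the kernel consists of the vertical translations. The matrix
\begin{equation}\label{frame}
F(\zeta)=\sqrt\Lambda\begin{pmatrix}1&\zeta\\-\eps\bar\zeta&1\end{pmatrix}\in\Gamma
\quad\text{satisfies}\quad F(\zeta)\cdot0=\zeta,\quad
F^{-1}\rmd F=\begin{pmatrix}\sigma&\theta\\-\eps\bar\theta&-\sigma\end{pmatrix}.
\end{equation}
When $\kappa\neq0$ we also set
$$jv=(-\bar v_2/\eps,\bar v_1),\qquad q(v)=\det(v,jv)=|v_1|^2+|v_2|^2/\eps.$$
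The antilinear map $j$ commutes with $\Gamma$, and $j^2=-1/\eps$.

An oriented surface has a unit normal $N$ and an \emph{angle function} $\nu=\langle N,\xi\rangle$. Its mean curvature is computed with respect to $N$ and may have either sign.

\section{Definition of the Gauss map}\label{sec:gauss}

Fix $H\in\R$ and set $h=H+i\tau$. Unless otherwise stated we assume that
$$h\neq0,\qquad\text{and}\qquad H\tau\neq0\ \text{ if }\kappa=0.$$
This excludes exactly the three cases listed in the introduction. Let $r\in\C$ be a root of
\begin{equation}\label{eqr}
(h+r\bar h)(\bar h+rh)=-\kappa r.
\end{equation}
The two roots are inverse to each other; if $\kappa=0$ we choose $r=-\bar h/h$. We put
$$\delta=\frac{h+r\bar h}2,\qquad\tilde\delta=\frac{\bar h+rh}2,\qquad\mu=-r\frac{\bar h}h,\qquad t=\frac{1-r}{1+r}\quad(\text{if }r\neq-1).$$
Then $\delta\neq0$ and $\delta\tilde\delta=-\eps r$. Each of the following equations is equivalent to \eqref{eqr}:
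\begin{equation}\label{eqr2}
|h|^2(1+r)^2=(4\tau^2-\kappa)r,\qquad |h|^2(1-r)^2=-(\kappa+4H^2)r.
\end{equation}
Hence $t^2=(\kappa+4H^2)/(\kappa-4\tau^2)$, and $r$ is real if and only if $(\kappa-4\tau^2)(\kappa+4H^2)\geqslant0$. We call this the \emph{real case}. In the real case $\tilde\delta=\bar\delta$ and $|\delta|^2=-\eps r$, and
\begin{itemize}
\item either $\kappa>0$, $\kappa\geqslant4\tau^2$ and $r<0$,
\item or $\kappa<0$, $\kappa+4H^2\leqslant0$ and $r>0$, with $r=1$ exactly when $H$ is critical.
\end{itemize}

\begin{defn}
Let $X:\Sigma\to\E$ be an oriented surface, $\zeta=\pi\circ X$ and $G=\theta(N)/(1+\nu)\in\bar\C$. The \emph{Gauss map} of $X$ is the pair $(g,\tilde g):\Sigma\to\bar\C\times\bar\C$ given by
$$g=F(\zeta)\cdot\frac{rG}\delta=\frac{rG+\delta\zeta}{\delta-\eps r\bar\zeta G},\qquad
\tilde g=F(\zeta)\cdot\frac1{\delta\bar G}=\frac{1+\delta\zeta\bar G}{\delta\bar G-\eps\bar\zeta}.$$
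\end{defn}

\begin{prop}\label{prop:basic}
\begin{itemize}
\item[(a)] An element of $\isomzero(\E)$ projecting to $M\in\Gamma$ changes $(g,\tilde g)$ into $(M\cdot g,M\cdot\tilde g)$. In particular, when $\kappa>0$ the Gauss map extends across the missing fiber.
\item[(b)] We have $g=\tilde g$ at a point if and only if $r>0$ and $\nu=-t$ at this point.
\item[(c)] In the real case $\tilde g=-1/(\eps\bar g)$. If moreover $\kappa<0$, then $g\in\M$ if and only if $\nu>-t$, and then
\begin{equation}\label{distance}
\tanh\big(\sqrt{-\eps}\,\dist(g,\zeta)\big)=\sqrt r\,|G|.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The matrix $F(M\cdot\zeta)^{-1}MF(\zeta)\in\Gamma$ fixes $0$, so it equals $\diag(e^{i\gamma},e^{-i\gamma})$ for a real function $\gamma$. By \eqref{frame} the isometry multiplies $\theta$ by $e^{2i\gamma}$, and so it does the same to $G$ and $1/\bar G$. This gives (a). Next, $g=\tilde g$ means $r|G|^2=1$, and $|G|^2=(1-\nu)/(1+\nu)$; this gives (b). By (a) it is enough to check (c) at $\zeta=0$, where it follows from $|\delta|^2=-\eps r$.
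\end{proof}

In the real case we will therefore call $g$ itself the Gauss map.

\begin{rem}
If $H=c:=\sqrt{-\kappa}/2>0$, then $r=1$, $\delta=c$ and $cg=(G+c\zeta)/(1+c\bar\zeta G)$, which is the Gauss map of \cite{dfm}. If $\tau=0$ and $\kappa=\pm1$, view $\M$ as the unit sphere of $\R^3$ or the hyperboloid of Lorentz space $\LL^3$. In the real case the Gauss map then reads
$$\frac{(1+t\nu)\,\pi(X)-2\kappa H\,\rmd\pi(N)}{t+\nu},\qquad t^2=1+4\kappa H^2.$$
For $\kappa=-1$ it interpolates between the projection ($t=1$) and the hyperbolic Gauss map of \cite{fmajm} ($t=0$).
\end{rem}

\section{Preliminary calculations}\label{sec:prelim}

\subsection{Conformal immersions}

Let $z$ be a conformal parameter on a Riemann surface $\Sigma$. A map $X=(\zeta,x_3):\Sigma\to\E$ is a conformal immersion if and only if $X_z$ is a nonzero null vector. Equivalently, there is locally a smooth nowhere vanishing pair $(a,b)$, unique up to sign, such that along $X$
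\begin{gather}
\theta=a^2\rmd z-\bar b^2\rmd\bar z,\label{spin1}\\
\theta_3=-2\re(ab\,\rmd z).\label{spin2}
\end{gather}
With $p=|a|^2+|b|^2$, the induced metric is $\rmd s^2=p^2|\rmd z|^2$, and
$$\theta(N)=\frac{2a\bar b}p,\qquad\nu=\frac{|a|^2-|b|^2}p,\qquad G=\frac{\bar b}{\bar a}.$$
We set $Da=\rmd a+\sigma a$, $Db=\rmd b-\sigma b$ and
$$U=h|a|^2+\bar h|b|^2,\qquad E_1=D_{\bar z}a-\tfrac12\bar U\bar b,\qquad E_2=D_{\bar z}b+\tfrac12U\bar a.$$
Note that
\begin{equation}\label{abz}
bE_1+aE_2=(ab)_{\bar z}+\tfrac h2(|a|^4-|b|^4).
\end{equation}

\begin{lemma}\label{lem:dirac}
A conformal immersion has mean curvature $H$ if and only if $E_1=E_2=0$. Moreover, $P:=\langle\hat\nabla_{X_z}X_z,N\rangle=bD_za-aD_zb+2i\tau a^2b^2$.
\end{lemma}

\begin{proof}
We describe a complex vector by the values that $(\theta,\bar\theta,\theta_3)$ take on it, so that $X_z=(a^2,-b^2,-ab)$ and $N=p^{-1}(2a\bar b,2\bar ab,|a|^2-|b|^2)$. By \eqref{connection},
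\begin{align*}
\hat\nabla_{X_{\bar z}}X_z-\tfrac12Hp^2N&=(2aE_1,\,-2bE_2,\,-bE_1-aE_2),\\
\hat\nabla_{X_z}X_z&=(2aD_za+2i\tau a^3b,\,-2bD_zb+2i\tau ab^3,\,-bD_za-aD_zb).
\end{align*}
Since $(a,b)\neq0$, the first vector vanishes if and only if $E_1=E_2=0$. The product of the second one with $N$ gives $P$.
\end{proof}

\subsection{Two auxiliary maps}

Given any functions $\zeta$, $a$, $b$ with $\zeta\in\M\cap\C$, we define
\begin{equation}\label{defef}
\be=F(\zeta)(a,\delta b),\qquad \bff=F(\zeta)(r\bar b/\delta,\bar a),\qquad w=\det(\be,\bff)=|a|^2-r|b|^2.
\end{equation}
For a conformal immersion we have $g=[\bff]$ and $\tilde g=[\be]$. In the real case $\bff=j\be$.

\begin{lemma}\label{lem:key}
If \eqref{spin1} holds, then
$$\bff_z-\frac h{2\delta}w\,\be=F(\zeta)(r\bar E_2/\delta,\bar E_1),\qquad
\be_{\bar z}-\frac{\delta\bar h}{2r}w\,\bff=F(\zeta)(E_1,\delta E_2).$$
\end{lemma}

\begin{proof}
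From \eqref{frame}, \eqref{spin1} and $\eps r=-\delta\tilde\delta$ we get
\begin{align*}
F^{-1}\bff_z&=\Big(\frac r\delta\overline{D_{\bar z}b}+|a|^2a,\ \overline{D_{\bar z}a}-\tilde\delta|b|^2b\Big),\\
F^{-1}\be_{\bar z}&=\Big(D_{\bar z}a-\delta|b|^2\bar b,\ \delta D_{\bar z}b+\frac{\delta\tilde\delta}r|a|^2\bar a\Big).
\end{align*}
We substitute $D_{\bar z}a=E_1+\bar U\bar b/2$ and $D_{\bar z}b=E_2-U\bar a/2$, and conclude with the identities
\[2\delta|a|^2-r\bar U=U-2\tilde\delta|b|^2=hw,\qquad \bar U-2\delta|b|^2=2\tilde\delta|a|^2-rU=\bar hw.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:linear}
Let $y$ be a complex function and $\psi=\exp(y)F(\zeta)(0,1)$. Then
\begin{equation}\label{linef}
\psi_z=\det(\be,\psi)\,\be,\qquad\psi_{\bar z}=-\frac{\delta^2}{r^2}\det(\bff,\psi)\,\bff
\end{equation}
if and only if \eqref{spin1} holds and
\begin{equation}\label{dy}
\rmd y=\sigma+\delta\big(ab\,\rmd z-r^{-1}\bar a\bar b\,\rmd\bar z\big).
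\end{equation}
If \eqref{spin1} holds and $E_1=E_2=0$, then the right hand side of \eqref{dy} is closed, and so is $\tau\omega+2\re(ab\,\rmd z)$.
\end{lemma}

\begin{proof}
After multiplication by $\exp(-y)F(\zeta)^{-1}$, system \eqref{linef} becomes
$$(\theta,\rmd y-\sigma)=a\,(a,\delta b)\,\rmd z-\bar b\,(\bar b,\delta\bar a/r)\,\rmd\bar z.$$
This is the first assertion. Under the hypotheses of the second one, we have $\theta\wedge\bar\theta=(|a|^4-|b|^4)\rmd z\wedge\rmd\bar z$, so \eqref{abz} gives
$$\rmd(ab\,\rmd z)=\tfrac h2\,\theta\wedge\bar\theta,\qquad \rmd(\bar a\bar b\,\rmd\bar z)=-\tfrac{\bar h}2\,\theta\wedge\bar\theta.$$
The differentials of the two forms are thus $(\eps+\delta\tilde\delta/r)\theta\wedge\bar\theta=0$ and $(-i\tau+i\tau)\theta\wedge\bar\theta=0$.
\end{proof}

\section{CMC surfaces with arbitrary mean curvature}\label{sec:cmc}

\subsection{Harmonicity of the Gauss map}

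The complexified sphere is the symmetric space $\mathcal Q=\{(g,\tilde g)\in\bar\C\times\bar\C;\ g\neq\tilde g\}$, with the M\"obius invariant holomorphic metric $4\,\rmd g\,\rmd\tilde g/(g-\tilde g)^2$. A map into $\mathcal Q$ is harmonic when
\begin{equation}\label{harmQ}
g_{z\bar z}=\frac{2g_zg_{\bar z}}{g-\tilde g},\qquad \tilde g_{z\bar z}=\frac{2\tilde g_z\tilde g_{\bar z}}{\tilde g-g}.
\end{equation}
On the real slice $\tilde g=-1/(\eps\bar g)$ the metric is $\kappa|\theta|^2$, and \eqref{harmQ} is the equation of harmonic maps into $\M$:
\begin{equation}\label{harmM}
(1+\eps|g|^2)g_{z\bar z}=2\eps\bar gg_zg_{\bar z}.
\end{equation}

\begin{thm}\label{thm:harmonic}
Let $X:\Sigma\to\E$ be a conformal CMC $H$ immersion. Let $\Sigma_0=\{\nu\neq-t\}$ if $r>0$, and $\Sigma_0=\Sigma$ otherwise. Then the Gauss map $(g,\tilde g):\Sigma_0\to\mathcal Q$ is harmonic and $g$ is nowhere antiholomorphic on $\Sigma_0$. In particular:
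\begin{itemize}
\item if $\kappa>0$ and $\kappa\geqslant4\tau^2$, then $g:\Sigma\to\Sp^2(\kappa)$ is harmonic,
\item if $\kappa+4H^2\leqslant0$, then $g:\{\nu>-t\}\to\h^2(\kappa)$ is harmonic.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas \ref{lem:dirac} and \ref{lem:key} we have $\bff_z=C_1w\be$ and $\be_{\bar z}=C_2w\bff$, with $C_1=h/(2\delta)$ and $C_2=\delta\bar h/(2r)$. These equations and \eqref{harmQ} are invariant under $\mathrm{SL}_2(\C)$. Hence, near a given point, we may assume that the second components $e_2$, $f_2$ of $\be$, $\bff$ do not vanish. Then $w=e_2f_2(\tilde g-g)$ and
\begin{equation}\label{gz}
g_z=\frac{\det(\bff_z,\bff)}{f_2^2}=C_1e_2^2(g-\tilde g)^2,\qquad
\tilde g_{\bar z}=\frac{\det(\be_{\bar z},\be)}{e_2^2}=-C_2f_2^2(g-\tilde g)^2.
\end{equation}
In particular $g_z\neq0$ on $\Sigma_0$. Moreover $(e_2)_{\bar z}/e_2=C_2f_2^2(\tilde g-g)=\tilde g_{\bar z}/(g-\tilde g)$, so
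$$\frac{g_{z\bar z}}{g_z}=\frac{2\tilde g_{\bar z}}{g-\tilde g}+\frac{2(g_{\bar z}-\tilde g_{\bar z})}{g-\tilde g}=\frac{2g_{\bar z}}{g-\tilde g}.$$
The second equation in \eqref{harmQ} follows by exchanging $\be$ with $\bff$ and $z$ with $\bar z$.
\end{proof}

Consider now any Gauss map with values in $\bar\C$ that commutes with isometries and is a M\"obius function of $G$ at each point of $\E$. Since it commutes with rotations, it has the form $F(\zeta)\cdot(\rho G)$ for a constant $\rho\neq0$. The next result shows that \eqref{eqr} is forced.

\begin{prop}\label{prop:unique}
Let $\kappa\neq0$ and $\rho\in\C\setminus\{0\}$. Assume that, for every CMC $H$ surface, the map $g=F(\zeta)\cdot(\rho G)$ is harmonic wherever it takes values in $\M$. Then we are in the real case, and $\rho=r/\delta$ for a root $r$ of \eqref{eqr}.
\end{prop}

\begin{proof}
In this proof we put $r=-\eps|\rho|^2$, $\bff=F(\zeta)(\rho\bar b,\bar a)$ and $w=|a|^2-r|b|^2=|f_2|^2+\eps|f_1|^2$. By Lemma \ref{lem:dirac},
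$$F^{-1}\bff_z=\big(a(|a|^2-\rho\bar U/2),\ b(U/2+\eps\rho|b|^2)\big),$$
$$W:=\det(\bff_z,\bff)=(1-\rho\bar h/2)|a|^4-\rho h|a|^2|b|^2-\rho(\bar h/2+\eps\rho)|b|^4.$$
The quotient $W/w^2$ is a rational function $R(\nu)$, and $\varpi:=g_z/(1+\eps|g|^2)^2$ equals $R(\nu)\bar f_2^2$. Equation \eqref{harmM} reads $\varpi_{\bar z}=-2\eps g(1+\eps|g|^2)|\varpi|^2$. Therefore, at a point where $\zeta=0$ and $\nu<1$ is close to $1$, the number $R'(\nu)\nu_{\bar z}$ is determined by $(a,b)$.

On the other hand, the Weingarten equation shows that $\nu_{\bar z}-2\bar Pab/p^2$ is determined by $(a,b)$. By the Cauchy-Kovalevskaya theorem, $P$ takes arbitrary values among CMC $H$ germs with given $(\zeta,a,b)$. So $R'=0$, i.e., $W=Cw^2$ for a constant $C$. Comparing coefficients gives $C=1-\rho\bar h/2$ and $\rho h=2rC$, whence $\rho(h+r\bar h)=2r$. Taking squared moduli and using $r=-\eps|\rho|^2$, we get \eqref{eqr}.
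\end{proof}

\subsection{The representation formula}

Throughout this subsection we are in the real case. When $\kappa<0$ the Gauss map may cross $\partial\M$, and the following notion takes care of this.

\begin{defn}
A \emph{harmonic lift} on $\Sigma$ is a nowhere vanishing $\C^2$-valued function $u$, given up to sign in each conformal parameter in such a way that $u\sqrt{\rmd z}$ is invariant, and satisfying
\begin{equation}\label{lift}
(ju)_z=q(u)\,u.
\end{equation}
We say that it is a lift of the map $[ju]:\Sigma\to\bar\C$.
\end{defn}

For a map $g:\Sigma\to\M$ we write $g^*\theta=\alpha\,\rmd z+\beta\,\rmd\bar z$.

\begin{lemma}\label{lem:lift}
A map $g:\Sigma\to\M$ has a harmonic lift if and only if it is harmonic and nowhere antiholomorphic. The lift is then unique:
$$u=\sqrt\alpha\,F(g)(1,0)=\frac{\sqrt{g_z}}{1+\eps|g|^2}\,(1,-\eps\bar g).$$
\end{lemma}

\begin{proof}
The condition $[ju]=g$ means that $u=sF(g)(1,0)$ with $s\neq0$. Then $ju=\bar sF(g)(0,1)$ and $q(u)=|s|^2$. By \eqref{frame}, equation \eqref{lift} says that $\alpha=s^2$ and $\alpha_{\bar z}+2(g^*\sigma)(\partial_{\bar z})\,\alpha=0$. The last equation is \eqref{harmM}.
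\end{proof}

\begin{thm}\label{thm:rep}
Let $\Sigma$ be a simply connected Riemann surface. For every harmonic lift $u$ on $\Sigma$, the solutions $\psi:\Sigma\to\C^2$ of
\begin{equation}\label{system}
\psi_z=(1-\mu)\det(u,\psi)\,u,\qquad\psi_{\bar z}=\eps(1-\mu^{-1})\det(ju,\psi)\,ju
\end{equation}
form a complex vector space of dimension two.

Let $X:\Sigma\to\E$ be any conformal CMC $H$ immersion. Then its Gauss map has a harmonic lift $u$ for which $\pi\circ X=[\psi]$, where $\psi$ is a solution of \eqref{system}, unique up to a constant factor. If $H$ is not critical, then up to a vertical translation
\begin{equation}\label{repfor}
\zeta=\frac{\psi_1}{\psi_2},\qquad
x_3=-\frac{2H}\kappa\,\frac{1+r}{1-r}\,\log\big(|\psi_2|^2+\eps|\psi_1|^2\big)-\frac{4\tau}\kappa\arg\psi_2.
\end{equation}

Conversely, let $u$ be a harmonic lift, for instance that of a nowhere antiholomorphic harmonic map into $\M$, and let $\psi\neq0$ solve \eqref{system}. On each simply connected domain where $[\psi]\in\M$ there is a conformal CMC $H$ immersion $X$, unique up to vertical translations, with $\pi\circ X=[\psi]$ and with Gauss map $[ju]$. The condition $[\psi]\in\M$ is automatic if $\kappa>0$; if $H$ is critical, it holds everywhere once it holds at one point.
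\end{thm}

When $\kappa>0$, formula \eqref{repfor} defines a smooth map from all of $\C^2\setminus\{0\}$ to $\E$. This is clear for $\tau=0$. For $\tau\neq0$ it holds because $(\psi_1/\psi_2,-\frac{4\tau}\kappa\arg\psi_2)$ is the usual identification of $\{|\psi_2|^2+\eps|\psi_1|^2=1\}$ with the Berger sphere.

\begin{proof}
Put $v=ju$ and $q=q(u)$. Then $v_z=qu$, and applying $j$ gives $u_{\bar z}=-\eps qv$. Write \eqref{system} as $\psi_z=B_1\psi$, $\psi_{\bar z}=B_2\psi$, and let $B=\det(v,\cdot)u+\det(u,\cdot)v$. We find
$$(B_1)_{\bar z}-(B_2)_z+[B_1,B_2]=\eps q\big(-(1-\mu)-(1-\mu^{-1})+(1-\mu)(1-\mu^{-1})\big)B=0.$$
The first assertion follows from the Frobenius theorem.

Now relate $u$ to a pair $(\be,\bff)$ by $\be=\sqrt{1-\mu}\,u$ and $\bff=j\be$. We have
$$1-\mu=\frac{2\delta}h,\qquad\eps\,\frac{1-\mu^{-1}}{1-\bar\mu}=\frac{\eps\delta}{r\bar\delta}=-\frac{\delta^2}{r^2}.$$
So \eqref{system} is the same as \eqref{linef}, and \eqref{lift} is the same as
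\begin{equation}\label{lift2}
\bff_z=\frac h{2\delta}\det(\be,\bff)\,\be.
\end{equation}
All the constructions commute with $\Gamma$, so in local arguments we may assume $\zeta\neq\infty$.

Let $X$ be given and define $\be$ by \eqref{defef}. Lemmas \ref{lem:dirac} and \ref{lem:key} give \eqref{lift2}, so $u$ is a harmonic lift of $g$. By Lemma \ref{lem:linear}, equation \eqref{dy} has local solutions $y$, and they provide the local solutions $\psi$ of \eqref{system} with $[\psi]=\zeta$. These are unique up to constant factors, so they extend to $\Sigma$.

Assume $r\neq1$. Since $\exp(2\re y)=|\psi_2|^2+\eps|\psi_1|^2$, $\im y=\arg\psi_2$ and $2\delta=H(1+r)+i\tau(1-r)$, the expression for $x_3$ in \eqref{repfor} equals $-2\re(\bar\delta y)/(\eps(1-r))$. By \eqref{dy} and $|\delta|^2=-\eps r$, its differential is $-\tau\omega-2\re(ab\,\rmd z)$. By \eqref{spin2} this is $\rmd x_3$.

Conversely, let $u$ and $\psi$ be given. Put $\zeta=[\psi]$, write $\psi=\exp(y)F(\zeta)(0,1)$, and define $(a,b)\neq0$ by $\be=F(\zeta)(a,\delta b)$. Then \eqref{defef} holds. Lemma \ref{lem:linear} gives \eqref{spin1}, and then \eqref{lift2} and Lemma \ref{lem:key} give $E_1=E_2=0$. By Lemma \ref{lem:linear} again, we can solve $\rmd x_3=-\tau\omega-2\re(ab\,\rmd z)$. The map $X=(\zeta,x_3)$ satisfies \eqref{spin1} and \eqref{spin2}, so it is a conformal immersion with Gauss map $[\bff]=[ju]$. It has mean curvature $H$ by Lemma \ref{lem:dirac}. The projection and the Gauss map determine $a^2$, $b^2$ and $b/a$, hence $ab$. So $X$ is locally unique up to vertical translations, and it is globally defined on simply connected domains.

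Finally, if $H$ is critical then $|\mu|=1$, and $j\psi$ also solves \eqref{system}. Since $B_1$ and $B_2$ are trace free, $q(\psi)=\det(\psi,j\psi)$ is constant. Its sign decides whether $[\psi]\in\M$.
\end{proof}

\begin{ex}
For $g(z)=z$, a solution of \eqref{system} is
$$\psi=\frac{\big((1-\mu)z,\ 1+\eps\mu|z|^2\big)}{1+\eps|z|^2},\qquad\text{so that}\qquad\zeta=\frac{(1-\mu)z}{1+\eps\mu|z|^2}.$$
One recovers the rotational CMC spheres when $\kappa>0$, and the rotational entire graphs when $0<r\leqslant1$. For $r=1$ this is the surface with conformal Gauss map computed in \cite{dfm}.
\end{ex}

\subsection{The Hopf differential}

The Abresch-Rosenberg differential \cite{ar1,ar2}, normalized as in \cite{dfm}, is $\Phi\,\rmd z^2$ with $\Phi=2hP-(\kappa-4\tau^2)a^2b^2$.

\begin{prop}\label{prop:hopf}
For every conformal CMC $H$ immersion we have $4g_z\tilde g_z/(g-\tilde g)^2=\Phi$ on $\Sigma_0$. In the real case with $\kappa\neq4\tau^2$, wherever $g\in\M$ we have
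\begin{equation}\label{energy}
\kappa\,\alpha\bar\beta=\Phi,\qquad\kappa\,|\alpha|^2|\rmd z|^2=\frac{\kappa-4\tau^2}4(\nu+t)^2\rmd s^2.
\end{equation}
\end{prop}

\begin{proof}
We have $F^{-1}\be_z=(D_za+\delta a^2b,\ \delta D_zb+\eps ab^2)$. So \eqref{gz} gives
$$\frac{4g_z\tilde g_z}{(g-\tilde g)^2}=\frac{2h}\delta\det(\be_z,\be)=2h(bD_za-aD_zb)+2h\Big(\delta+\frac{\tilde\delta}r\Big)a^2b^2.$$
By \eqref{eqr}, $2h(\delta+\tilde\delta/r)=4iH\tau-\kappa$, and Lemma \ref{lem:dirac} shows that the right hand side is $\Phi$. In the real case the left hand side is $\kappa\alpha\bar\beta$. Lastly, Lemma \ref{lem:lift} gives $|\alpha|=q(u)=w/|1-\mu|$, where $|1-\mu|^2=-\kappa r/|h|^2$ and $w=p(1+r)(\nu+t)/2$. We conclude by \eqref{eqr2}.
\end{proof}

\begin{rem}
Sister surfaces \cite{danielcmh} share $\kappa-4\tau^2$, $\kappa+4H^2$, $\rmd s^2$ and $\nu$, and their differentials $\Phi$ differ by a constant of modulus one. By \eqref{energy}, in the real case their Gauss maps are associate, once the targets are rescaled to the same curvature. For critical $H$ this was proved in \cite{dfm}.
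\end{rem}

Non-conformal harmonic tori in $\Sp^2$ have been classified by spectral data \cite{hitchin,ps}. The following statement reduces to this classification the study of CMC tori in $\Sp^2\times\R$ and in the Berger spheres with $\kappa>4\tau^2$.

\begin{cor}
Let $\kappa>4\tau^2$ and let $\mathcal L\subset\C$ be a lattice. Up to vertical translations, conformal CMC $H$ immersions $\C/\mathcal L\to\E$ correspond bijectively to pairs $(g,\C\psi)$ such that $g:\C/\mathcal L\to\Sp^2(\kappa)$ is harmonic and not conformal, and $\psi\neq0$ is a solution of \eqref{system} on $\C$ satisfying, for all $\ell\in\mathcal L$ and some constants $m_\ell$,
$$\psi(z+\ell)=m_\ell\,\psi(z),\qquad\frac Ht\log|m_\ell|+\tau\arg m_\ell\in2\pi\tau\mathbb Z.$$
\end{cor}

\begin{proof}
For a harmonic torus, $\alpha\bar\beta$ is holomorphic, hence constant. If it is not zero, then $g$ is nowhere antiholomorphic. If it were zero for a Gauss map, then $g$ would be an unbranched covering of the sphere by a torus, which is impossible. The two conditions on $\psi$ express that the map \eqref{repfor} is periodic.
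\end{proof}

\section{Complete graphs with subcritical mean curvature}\label{sec:graphs}

From now on $\kappa+4H^2<0$. After a dilation we have $\kappa=-4$, so that $\M$ is the unit disk $\D$. We choose the root $r\in(0,1)$; then $t\in(0,1)$. In Sections \ref{sec:diffeo} and \ref{sec:scherk} we also allow $h=0$, with the conventions $r=0$, $t=1$ and $g=\pi\circ X$. This map is harmonic, and it clearly satisfies \eqref{distance} and \eqref{energy}.

A \emph{complete $H$-graph} is a complete connected CMC $H$ surface with $\nu>0$. By a theorem of Manzano and Rodr\'iguez \cite{mr}, such a surface is the graph of a function on a simply connected domain $\Omega\subset\D$, and $\partial\Omega\cap\D$ consists of complete curves of curvature $\pm2H$ along which the function tends to $\pm\infty$. The graph is \emph{entire} if $\Omega=\D$. It is an \emph{ideal Scherk graph} if $\Omega$ has finitely many sides and finitely many points at infinity.

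\subsection{The Gauss map of a complete graph}\label{sec:diffeo}

We use the following known result, which combines \cite{akni,cy,tre,ct}; see also \cite{wan}.

\begin{thm}\label{thm:known}
Let $\Sigma$ be simply connected and let $g:\Sigma\to\D$ be harmonic and nowhere antiholomorphic. Assume that $\rmd s_0^2=|\alpha|^2|\rmd z|^2$ is complete. Then $g$ is the Gauss map of an entire spacelike graph in $\LL^3$ with mean curvature $2$ and metric $\rmd s_0^2$. Every entire spacelike graph with mean curvature $2$ is complete and convex, and its Gauss map satisfies either $|\beta|\equiv|\alpha|$ or $|\beta|<|\alpha|$ everywhere. In the second case, the Gauss map is a diffeomorphism onto the interior of the convex hull of a closed subset of $\partial\D$.
\end{thm}

When $h\neq0$, fix $\lambda$ with $\lambda^2=\mu$, so that $|\lambda|^2=r$. Let $g:\Sigma\to\D$ be harmonic and nowhere antiholomorphic, and write $\sigma$ for $g^*\sigma$. By \eqref{frame} and Lemma \ref{lem:lift}, the substitution $\chi=\diag(1,\lambda)F(g)^{-1}\psi$ turns \eqref{system} into
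\begin{equation}\label{chi}
\rmd\chi+A_\lambda\chi=0,\qquad
A_\lambda=\begin{pmatrix}\sigma&\lambda\alpha\,\rmd z+\lambda^{-1}\beta\,\rmd\bar z\\
\lambda\bar\beta\,\rmd z+\lambda^{-1}\bar\alpha\,\rmd\bar z&-\sigma\end{pmatrix}.
\end{equation}
We have $[\psi]=F(g)\cdot(\lambda\chi_1/\chi_2)$. Hence $[\psi]\in\D$ if and only if $\sqrt r|\chi_1|<|\chi_2|$, and then $|G|=|\chi_1/\chi_2|$ by \eqref{distance}. Consequently,
\begin{equation}\label{graphcond}
[\psi]\in\D\ \text{ and }\ \nu>0\quad\Longleftrightarrow\quad|\chi_1|<|\chi_2|.
\end{equation}
Harmonicity and the Maurer-Cartan equation of $F(g)$ together amount to
\begin{equation}\label{structure}
(\rmd+2\sigma\wedge)(\alpha\,\rmd z)=(\rmd+2\sigma\wedge)(\beta\,\rmd\bar z)=0,\qquad
\rmd\sigma=(|\beta|^2-|\alpha|^2)\,\rmd z\wedge\rmd\bar z.
\end{equation}

\begin{lemma}\label{lem:flat}
If $\Sigma$ is simply connected, $\rmd s_0^2$ is complete and $|\beta|\equiv|\alpha|$, then there are a diffeomorphism $Z:\Sigma\to\C$ and a function $s$ with $|s|=1$ such that $A_\lambda=\Psi^{-1}\rmd\Psi$ for
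$$\Psi=\begin{pmatrix}\cosh Z&\sinh Z\\\sinh Z&\cosh Z\end{pmatrix}\diag(s^{-1},s).$$
\end{lemma}

\begin{proof}
The modulus of the holomorphic differential $\alpha\bar\beta\,\rmd z^2$ is a complete flat metric. So we can take $\Sigma=\C$ and $\alpha\bar\beta=1$, that is, $\alpha=\beta=s^2$ with $|s|=1$. By \eqref{structure}, $\rmd s=-\sigma s$. The formula then holds with $Z=\lambda z+\lambda^{-1}\bar z$, which is a diffeomorphism because $|\lambda|\neq1$.
\end{proof}

\begin{prop}\label{prop:diffeo}
Let $X$ be a complete $H$-graph. Then $\rmd s_0^2$ is bi-Lipschitz equivalent to $\rmd s^2$, the distance from $g$ to $\pi\circ X$ is bounded, and $|\beta|<|\alpha|$. The Gauss map $g$ is a harmonic diffeomorphism onto the interior of the convex hull of a closed subset of $\partial\D$. It is onto $\D$ if and only if the graph is entire.
\end{prop}

\begin{proof}
We have $t<\nu+t\leqslant2$ and $|G|<1$, so the first two claims follow from \eqref{energy} and \eqref{distance}. Thus Theorem \ref{thm:known} applies. If $h=0$, then $|\beta/\alpha|=|G|^2<1$. If $h\neq0$ and $|\beta|\equiv|\alpha|$, then $\chi=\Psi^{-1}v$ with $v$ constant and $\Psi$ as in Lemma \ref{lem:flat}. This gives
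$$|\chi_1|^2-|\chi_2|^2=\re\big((v_1+v_2)(\bar v_1-\bar v_2)\exp(\bar Z-Z)\big),$$
which cannot be negative everywhere, contrary to \eqref{graphcond}. So $|\beta|<|\alpha|$, and Theorem \ref{thm:known} describes $g$.

Finally, $g$ and $\pi\circ X$ are diffeomorphisms onto open subsets of $\D$, so each of them is onto if and only if it is proper. As they are at bounded distance, one is proper if and only if the other is.
\end{proof}

\subsection{Graphs with finite total curvature}\label{sec:scherk}

Ideal Scherk graphs have quadratic intrinsic area growth \cite[Theorem 4]{mn}. Manzano \cite{man26} proved that no complete graph of critical CMC has this property. He expected the ideal Scherk graphs to be the only complete graphs with finite total curvature in $\h^2\times\R$ and $\psl$.

\begin{thm}\label{thm:scherk}
Let $\kappa+4H^2<0$. A complete $H$-graph in $\E^3(\kappa,\tau)$ with finite total curvature, or with at most quadratic intrinsic area growth, is an ideal Scherk graph.
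\end{thm}

\begin{proof}
Finite total curvature implies at most quadratic area growth \cite{hartman}, so we assume the latter. By Proposition \ref{prop:diffeo}, the complete metric $\rmd s_0^2$ also has at most quadratic area growth. By \eqref{structure} its curvature is $K_0=-4(1-|\beta/\alpha|^2)<0$. The length $l(R)$ of a geodesic circle of this simply connected surface satisfies $l'(R)=2\pi+\int_{B_R}|K_0|\,\rmd A_0$. So the growth condition gives
$$4\,\mathrm{Area}(g(\Sigma))=\int_\Sigma|K_0|\,\rmd A_0<\infty.$$
The convex hull of $n$ ideal points has area $(n-2)\pi/4$. Hence $g(\Sigma)$ is an ideal polygon with finitely many vertices.

The domain $\Omega$ lies within bounded distance of this polygon, so its points at infinity are among the vertices. Each side of $\Omega$ has constant curvature of absolute value $2|H|<\sqrt{-\kappa}$, so it joins two distinct vertices. Two vertices are joined by at most two such curves. Thus $\Omega$ has finitely many sides.
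\end{proof}

\subsection{Classification of complete graphs}

Consider the locally injective holomorphic functions $\varphi:\D\to\C$ and $\varphi:\C\to\C$. We identify two of them if they differ by an automorphism of the domain and a complex affine map of the target. Let $\mathcal F$ be the set of classes, with those of the entire functions $z$ and $\exp z$ removed.

\begin{thm}\label{thm:class}
Let $\kappa+4H^2<0$ and $(H,\tau)\neq(0,0)$. There is a natural bijection between $\mathcal F$ and the set of complete $H$-graphs in $\E^3(\kappa,\tau)$ modulo $\isomzero(\E)$. If the number of preimages of a point under $\varphi$ is bounded, then the corresponding graph is entire.
\end{thm}

In particular, each simply connected domain of $\C$ other than $\C$ yields an entire $H$-graph, and the graph determines the domain up to a direct similarity.

The function $\varphi$ will be the Gauss map of an auxiliary surface in $\h^3$. A \emph{$k$-surface} is an immersion $Y$ into $\h^3$, with unit normal $n$, such that the shape operator $S$ (defined by $\rmd n=\rmd Y\circ S$) is positive definite, $\det S=k$, and the metric $\mathrm I+\mathrm{III}$ is complete. Its \emph{asymptotic Gauss map} sends a point to the endpoint in $\bar\C$ of the geodesic ray directed by $n$; it is a local diffeomorphism. The following result, which builds on \cite{lab00}, is \cite[Theorem 1.2.2]{smith2} for $\h^3$; see also \cite[Theorem 1.2.6]{smith1}.

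\begin{thm}[Smith]\label{thm:smith}
Let $0<k<1$. A local homeomorphism from a connected surface to $\bar\C$ is the asymptotic Gauss map of a $k$-surface if and only if it is not a covering of the complement of at most two points. The $k$-surface is then unique.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Step 1: the data of a graph.} Let $(\sigma,\alpha,\beta)$ solve \eqref{structure} on a simply connected Riemann surface $\Sigma$, with $\sigma$ imaginary. Then $A_1$ integrates to a map into $\Gamma$, which is a frame of a harmonic map $g$. In this way, harmonic maps modulo $\Gamma$ correspond to solutions of \eqref{structure} modulo the gauge transformations $\diag(e^{i\gamma},e^{-i\gamma})$.

By Theorem \ref{thm:rep}, Proposition \ref{prop:diffeo}, \eqref{energy} and \eqref{graphcond}, classes of complete $H$-graphs therefore correspond bijectively to the following data, modulo gauge and biholomorphisms:
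\begin{itemize}
\item[(i)] a solution of \eqref{structure} on a simply connected $\Sigma$, with $|\beta|<|\alpha|$ and $\rmd s_0^2$ complete,
\item[(ii)] a solution $\chi$ of \eqref{chi}, up to a constant factor, with $|\chi_1|<|\chi_2|$ everywhere.
\end{itemize}

Moreover, \eqref{structure} is equivalent to the flatness of the single form $A_\lambda$. Indeed, the diagonal part of $\rmd A_\lambda+A_\lambda\wedge A_\lambda=0$ is the last equation in \eqref{structure}. Denote by $\Theta_1$ and $\Theta_2$ the first two expressions in \eqref{structure}. The off-diagonal part reads $\lambda\Theta_1+\lambda^{-1}\Theta_2=\bar\lambda^{-1}\Theta_1+\bar\lambda\Theta_2=0$. Since $|\lambda|\neq1$, this means $\Theta_1=\Theta_2=0$.

\emph{Step 2: the data} (i) \emph{are the simply connected $t^2$-surfaces modulo $\mathrm{SL}_2(\C)$.} We view $\h^3$ in the space of Hermitian $2\times2$ matrices with $\langle Y,Y\rangle=-\det Y$. To $\Psi:\Sigma\to\mathrm{SL}_2(\C)$ we attach
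$$Y=\Psi\Psi^*,\qquad n=\Psi\diag(1,-1)\Psi^*,\qquad A=\Psi^{-1}\rmd\Psi.$$
The vector $n$ is normal to $Y$ if and only if the diagonal of $A$ is imaginary. In that case, in the frame $\Psi$, the forms $\rmd Y$ and $\rmd n$ are off-diagonal, with upper entries $\vartheta=\bar A_{21}+A_{12}$ and $\vartheta'=\bar A_{21}-A_{12}$. The form $A$ has the shape of $A_\lambda$ if and only if
\begin{equation}\label{vartheta}
\vartheta=(1+r)\Big(\frac{\alpha\,\rmd z}{\bar\lambda}+\frac{\beta\,\rmd\bar z}\lambda\Big),\qquad
\vartheta'=(1-r)\Big(\frac{\alpha\,\rmd z}{\bar\lambda}-\frac{\beta\,\rmd\bar z}\lambda\Big).
\end{equation}
If \eqref{vartheta} holds with $|\beta|<|\alpha|$, then $Y$ is an immersion with $\det S=t^2$, and
$$\mathrm{II}=\frac{1-r^2}r(|\alpha|^2-|\beta|^2)|\rmd z|^2,\qquad
\frac{\mathrm I}{(1+r)^2}+\frac{\mathrm{III}}{(1-r)^2}=\frac2r(|\alpha|^2+|\beta|^2)|\rmd z|^2.$$
In particular $\mathrm I+\mathrm{III}$ is complete if and only if $\rmd s_0^2$ is. So integrating $A_\lambda$ takes the data (i) to a $t^2$-surface.

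Conversely, a simply connected $t^2$-surface has negative curvature $t^2-1$, so it is contractible. Hence it has a frame $\Psi$, unique up to gauge. We give it the conformal structure of $\mathrm{II}$ and the orientation defined by $\vartheta$. At a point with principal curvatures $k_1$, $k_2$, for a suitable gauge and a suitable parameter $z=x+iy$, we have
$$\vartheta=\frac{\rmd x}{\sqrt{k_1}}+\frac{i\,\rmd y}{\sqrt{k_2}},\qquad
\vartheta'=\sqrt{k_1}\,\rmd x+i\sqrt{k_2}\,\rmd y=t(\vartheta^{1,0}-\vartheta^{0,1}).$$
So \eqref{vartheta} holds for unique $\alpha$, $\beta$, and $|\beta|<|\alpha|$. The form $A=A_\lambda$ is flat, which gives \eqref{structure}. The two constructions are inverse to each other.

\emph{Step 3: the data} (ii) \emph{are the points omitted by the asymptotic Gauss map.} This map is $\varphi=[\Psi(1,0)]$. The solutions of \eqref{chi} are the maps $\chi=\Psi^{-1}v$ with $v$ constant. For $v\neq0$, let $L=vv^*$, which is a null vector, and set
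$$m=\langle L,n\rangle=\tfrac12(|\chi_1|^2-|\chi_2|^2),\qquad l=-\langle L,Y+n\rangle=|\chi_2|^2.$$
Then $\varphi$ omits $[v]$ if and only if $l>0$ everywhere. This is clearly so if $m<0$ everywhere.

Assume conversely that $l>0$ everywhere, and suppose that $m\geqslant0$ at some point. The tangent part $T$ of $L$ satisfies $|T|^2=l(l+2m)$. So the field $V=(1+S)^{-1}T/|T|$ is smooth in a neighbourhood of the closed set $\{m\geqslant0\}$. It has unit length for the complete metric $\mathrm I+2\,\mathrm{II}+\mathrm{III}$, and
$$\rmd m(V)=\frac{\langle T,S(1+S)^{-1}T\rangle}{|T|}>0,\qquad\rmd l(V)=-|T|.$$
Therefore the integral curve of $V$ starting at our point stays in $\{m\geqslant0\}$ and exists for all positive times. After time $1$ we have $m\geqslant m_1$ for a constant $m_1>0$, and so $l'\leqslant-\sqrt{2m_1l}$. Then $l$ reaches $0$ in finite time, a contradiction. Hence $m<0$ everywhere.

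\emph{Step 4: the bijection.} By the previous steps, classes of complete $H$-graphs correspond to simply connected $t^2$-surfaces with a marked point omitted by $\varphi$, modulo $\mathrm{SL}_2(\C)$. We move this point to $\infty$, whose stabilizer acts as the affine group of $\C$. We then uniformize the complex structure pulled back by $\varphi$ (which in general is not that of $X$). A covering of $\C$, or of $\C$ minus a point, by a simply connected surface is equivalent to $z$ or to $\exp z$. So Theorem \ref{thm:smith} gives the bijection with $\mathcal F$.

\emph{Step 5: entire graphs.} Assume that $\varphi$ takes each value at most $d$ times. We claim that $\sup|\beta/\alpha|<1$. This implies that $g^*|\theta|^2$ is complete, so that $g$ is onto and the graph is entire by Proposition \ref{prop:diffeo}.

Suppose that $|\beta/\alpha|(z_i)\to1$. Move the spacelike graph of Theorem \ref{thm:known} by isometries of $\LL^3$, so that $z_i$ goes to the origin with horizontal tangent plane. By convexity the principal curvatures lie in $[0,4]$. So the Gauss maps $g_i:\R^2\to\D$, which satisfy $g_i(0)=0$, are uniformly Lipschitz for the induced metrics, hence for the Euclidean metric. The graphs are thus uniformly spacelike on compact sets. By elliptic estimates, a subsequence converges smoothly on compact sets to an entire spacelike graph of mean curvature $2$. Its Gauss map has $|\beta|=|\alpha|$ at the origin, hence everywhere by Theorem \ref{thm:known}.

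The forms $A_\lambda$ of the maps $g_i$ converge, and so do the frames $\Psi_i$ normalized by $\Psi_i(0)=\mathrm I$. By Lemma \ref{lem:flat}, the maps $\varphi_i=[\Psi_i(1,0)]$ converge smoothly on compact sets to a M\"obius transform of $\coth Z$. This limit is a local diffeomorphism that takes each of its values infinitely often. So $\varphi_i$ takes some value more than $d$ times when $i$ is large. This is impossible, because $\varphi_i$ coincides with $\varphi$ up to a M\"obius transformation and a change of parameter.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar1} U. Abresch and H. Rosenberg, A Hopf differential for constant mean curvature surfaces in $\Sp^2\times\R$ and $\h^2\times\R$, \emph{Acta Math.} 193 (2004).

\bibitem{ar2} U. Abresch and H. Rosenberg, Generalized Hopf differentials, \emph{Mat. Contemp.} 28 (2005).

\bibitem{akni} K. Akutagawa and S. Nishikawa, The Gauss map and spacelike surfaces with prescribed mean curvature in Minkowski $3$-space, \emph{Tohoku Math. J.} 42 (1990).

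\bibitem{bt} D. A. Berdinsky and I. A. Taimanov, Surfaces in three-dimensional Lie groups, \emph{Siberian Math. J.} 46 (2005).

\bibitem{bms} F. Bonsante, G. Mondello and J.-M. Schlenker, A cyclic extension of the earthquake flow I, \emph{Geom. Topol.} 17 (2013).

\bibitem{bdlq} F. E. Burstall, J. F. Dorfmeister, K. Leschke and A. Quintino, Darboux transforms and simple factor dressing of constant mean curvature surfaces, arXiv:1009.5274.

\bibitem{cy} S.-Y. Cheng and S.-T. Yau, Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces, \emph{Ann. of Math.} 104 (1976).

\bibitem{ct} H. I. Choi and A. Treibergs, Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space, \emph{J. Differential Geom.} 32 (1990).

\bibitem{danielcmh} B. Daniel, Isometric immersions into $3$-dimensional homogeneous manifolds, \emph{Comment. Math. Helv.} 82 (2007).

\bibitem{danielimrn} B. Daniel, The Gauss map of minimal surfaces in the Heisenberg group, \emph{Int. Math. Res. Not.} (2011).

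\bibitem{dfm} B. Daniel, I. Fern\'andez and P. Mira, The Gauss map of surfaces in $\psl$, arXiv:1305.1491.

\bibitem{dh} B. Daniel and L. Hauswirth, Half-space theorem, embedded minimal annuli and minimal graphs in the Heisenberg group, \emph{Proc. Lond. Math. Soc.} 98 (2009).

\bibitem{dik} J. F. Dorfmeister, J. Inoguchi and S. Kobayashi, A loop group method for minimal surfaces in the three-dimensional Heisenberg group, \emph{Asian J. Math.} 20 (2016).

\bibitem{fmajm} I. Fern\'andez and P. Mira, Harmonic maps and constant mean curvature surfaces in $\h^2\times\R$, \emph{Amer. J. Math.} 129 (2007).

\bibitem{fmtams} I. Fern\'andez and P. Mira, Holomorphic quadratic differentials and the Bernstein problem in Heisenberg space, \emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{hartman} P. Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} 86 (1964).

\bibitem{hitchin} N. J. Hitchin, Harmonic maps from a $2$-torus to the $3$-sphere, \emph{J. Differential Geom.} 31 (1990).

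\bibitem{lab92} F. Labourie, Surfaces convexes dans l'espace hyperbolique et $\C\mathbb P^1$-structures, \emph{J. London Math. Soc.} 45 (1992).

\bibitem{lab00} F. Labourie, Un lemme de Morse pour les surfaces convexes, \emph{Invent. Math.} 141 (2000).

\bibitem{lr} M. L. Leite and J. Ripoll, On quadratic differentials and twisted normal maps of surfaces in $\Sp^2\times\R$ and $\h^2\times\R$, \emph{Results Math.} 60 (2011).

\bibitem{mandual} J. M. Manzano, On the conformal duality between constant mean curvature surfaces in $\E(\kappa,\tau)$ and $\LL(\kappa,\tau)$, arXiv:1707.07504.

\bibitem{man26} J. M. Manzano, Total curvature and area growth of entire minimal graphs in Heisenberg space, arXiv:2611.31046.

\bibitem{mn} J. M. Manzano and B. Nelli, Height and area estimates for constant mean curvature graphs in $\E(\kappa,\tau)$-spaces, \emph{J. Geom. Anal.} 27 (2017).

\bibitem{mr} J. M. Manzano and M. M. Rodr\'iguez, On complete constant mean curvature vertical multigraphs in $\E(\kappa,\tau)$, \emph{J. Geom. Anal.} 25 (2015).

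\bibitem{mp} W. H. Meeks III and J. P\'erez, Constant mean curvature surfaces in metric Lie groups, \emph{Contemp. Math.} 570 (2012).

\bibitem{ps} U. Pinkall and I. Sterling, On the classification of constant mean curvature tori, \emph{Ann. of Math.} 130 (1989).

\bibitem{rr} A. K. Ramos and J. B. Ripoll, An extension of Ruh-Vilms theorem for hypersurfaces in symmetric spaces and some applications, arXiv:1308.4034.

\bibitem{smith1} G. Smith, M\"obius structures, hyperbolic ends and $k$-surfaces in hyperbolic space, arXiv:2104.03181.

\bibitem{smith2} G. Smith, On the asymptotic Plateau problem in Cartan-Hadamard manifolds, arXiv:2107.14670.

\bibitem{tre} A. Treibergs, Entire spacelike hypersurfaces of constant mean curvature in Minkowski space, \emph{Invent. Math.} 66 (1982).

\bibitem{wan} T. Y.-H. Wan, Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space, \emph{J. Differential Geom.} 35 (1992).

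\end{thebibliography}

\end{document}
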